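\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{lemmaB}{Lemma B}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Loss of $W^{1,1}$ and $BV$ regularity for the Euler equations]{Sharp loss of $W^{1,1}$ and $BV$ regularity for the two-dimensional Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Smooth solutions of the incompressible Euler equations in the plane satisfy $\Vert\nabla u(t)\Vert_{L^p}\lesssim\Vert\nabla u_0\Vert_{L^p}$ for $1<p<\infty$, and the estimate is known to fail for $p=\infty$. We show that it also fails at the remaining endpoint $p=1$. There are smooth solutions with $\Vert\nabla u_0\Vert_{L^1}\leq1$ and vorticity bounded by $\Lambda$ for which $\nabla u(t)$ has mass of order $\log\Lambda$ in a small ball, during an arbitrarily long interval of time. This order is the largest possible, and no Orlicz condition on the vorticity weaker than $L\log L$ restores the estimate. For generic data in $\dot W^{1,1}$ the admissible weak solution is unique, and its gradient is not a finite measure at any positive time.
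\end{abstract}

\subjclass[2020]{Primary 35Q31; Secondary 35B65, 42B37, 76B47}
\keywords{Euler equations, functions of bounded variation, norm inflation, Lamb dipole}

\maketitle

\section{\textbf{Introduction}}\label{intro}

Let $u=u(t,x)$ be the velocity of an ideal incompressible fluid in $\R^2$ and let $\pi$ be its pressure, so that
\begin{equation}\label{euler}
\partial_tu+u\cdot\nabla u+\nabla\pi=0,\qquad \dv u=0,\qquad u(0)=u_0.
\end{equation}
The vorticity $\omega=\curl u=\partial_1u_2-\partial_2u_1$ satisfies
\begin{equation*}
\partial_t\omega+u\cdot\nabla\omega=0,\qquad u=\nabla^{\perp}\Delta^{-1}\omega,\qquad \nabla^{\perp}=(-\partial_2,\partial_1).
\end{equation*}
If $\omega_0$ is Lipschitz and compactly supported, then there is a unique global solution with the same properties. Its velocity is Lipschitz, and it is smooth if $\omega_0$ is smooth (see \cite{MB}).

The distribution function of $\omega$ does not depend on time, and $\nabla u$ is a singular integral of $\omega$. The Calder\'on--Zygmund theory \cite{St} therefore gives the following classical bounds.

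\begin{theoremA}
Suppose that $\omega_0\in C_c^{\infty}(\R^2)$ has mean zero, and let $t\geq0$.
\begin{enumerate}
\item If $1<p<\infty$, then $\Vert\nabla u(t)\Vert_{L^p}\lesssim_p\Vert\nabla u_0\Vert_{L^p}$.
\item For every ball $B$ of radius $1$,
\begin{equation*}
\int_B|\nabla u(t,x)|\,dx\lesssim 1+\int_{\R^2}|\omega_0|\log(e+|\omega_0|)\,dx .
\end{equation*}
\end{enumerate}
\end{theoremA}

The first assertion is special to two dimensions \cite[Section 4.3]{Li}, and its proof breaks down at both endpoints. For $p=\infty$ the failure is real: Bourgain and Li \cite{BL2} and Elgindi and Masmoudi \cite{EM} proved that \eqref{euler} is strongly ill-posed in $C^1$. Ill-posedness is also known in the critical Sobolev spaces with $1<p<\infty$ \cite{BL1}, for vorticity in $BMO$ \cite{SK}, and in supercritical Sobolev spaces of vorticity of positive order \cite{Je,CMO}. Spaces built on $L^1$ have been studied more recently. Cozzi and Harrison \cite{CH} and Danchin and Jeong \cite{DJ} showed that $W^{2,1}$ regularity of the vorticity persists, while Ban, Guo, and Zhang \cite{BGZ} obtained strong ill-posedness for velocities in $W^{3,1}$.

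As far as we know, the case $p=1$ of Theorem A (1) has remained undecided. It is of particular interest because $W^{1,1}$ and $BV$ are the classes in which DiPerna and Lions \cite{DL} and Ambrosio \cite{Am} constructed flows of rough vector fields, and because the velocity of a smooth vortex sheet is locally in $BV$. An integrable vorticity need not generate a $BV$ velocity, which is why the Lagrangian solutions in \cite{BBC} require a different theory. The question is whether a velocity which does start in $W^{1,1}$ stays in $BV$. It is an instance of the general problem on persistence of the vorticity in a Banach space stated by Buck and Modena \cite[Question Q2]{BuM}.\\

In this paper we answer the question in the negative. The logarithmic loss allowed by Theorem A (2) is attained by smooth solutions whose data are bounded in $\dot W^{1,1}$. It occurs in a small ball, after a short time, and it persists for as long as we wish. Consequently $L\log L$ is exactly the integrability of the vorticity that is needed for a local $BV$ bound, even when $\nabla u_0\in L^1$ is assumed.

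We also show that the loss is typical. For a residual set of data in $\dot W^{1,1}$ there is only one weak solution satisfying the energy inequality, and its total variation is infinite at every positive time.\\

Section \ref{statements} contains the precise statements. In Section \ref{key} we prepare three lemmas, on the flow past a vortex dipole, on two-scale solutions, and on a Fourier weight. The norm inflation is proved in Section \ref{inflationproof} and the loss of regularity in Section \ref{lossproof}.

\section{\textbf{Statements of main results}}\label{statements}

\subsection*{Notations}
We write $A\lesssim B$ if $A\leq CB$, and $A\approx B$ if $A\lesssim B\lesssim A$. Unless we say otherwise, $C$ is an absolute constant. Balls are open, $|\cdot|$ is the Euclidean norm of a vector or a matrix, and $A^{-T}$ is the inverse transpose of $A$. For a $2\times2$ matrix with $\det A=1$ one has $|A^{-1}|=|A|$. We put
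\begin{equation*}
\{f,g\}:=\nabla^{\perp}f\cdot\nabla g,\qquad k\wedge l:=k_1l_2-k_2l_1,\qquad \Sigma_{\sigma}:=\begin{pmatrix}1&\sigma\\0&1\end{pmatrix}.
\end{equation*}
On $\T^2=\R^2/\Z^2$ the Fourier coefficients are $\widehat f(k)=\int_{\T^2}f(y)e^{-2\pi ik\cdot y}dy$.

\subsection*{Function spaces and solutions}
Let
\begin{equation*}
\mathcal V:=\{v\in L^2(\R^2;\R^2):\dv v=0,\ \nabla v\in L^1\},\qquad \Vert v\Vert_{\mathcal V}:=\Vert\nabla v\Vert_{L^1}.
\end{equation*}
This is the divergence-free part of $\dot W^{1,1}$. It is a Banach space, since $\Vert v\Vert_{L^2}\lesssim\Vert v\Vert_{\mathcal V}$. By $\mathcal S\subset\mathcal V$ we denote the space of fields $\nabla^{\perp}\Delta^{-1}\omega$, where $\omega\in C_c^{\infty}(\R^2)$ has mean zero. For $v\in L^2$ and an open set $O$ the total variation is
\begin{equation*}
|Dv|(O):=\sup\Big\{\int v\cdot\dv\varphi\,dx:\varphi\in C_c^{\infty}(O;\R^{2\times2}),\ |\varphi|\leq1\Big\}\in[0,\infty].
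\end{equation*}
It equals $\int_O|\nabla v|$ for smooth $v$, and it is lower semicontinuous with respect to weak convergence in $L^2$.

An \emph{admissible solution} is a distributional solution of \eqref{euler} which is weakly continuous from $[0,\infty)$ to $L^2$ and satisfies $\Vert u(t)\Vert_{L^2}\leq\Vert u_0\Vert_{L^2}$ for all $t$. If $u$ is a solution and $\mu,r>0$, then so is
\begin{equation}\label{scaling}
u_{\mu,r}(t,x):=\frac{\mu}{r}\,u\Big(\frac{\mu t}{r^2},\frac xr\Big).
\end{equation}
This multiplies the $\mathcal V$-norm by $\mu$ and the supremum of the vorticity by $\mu/r^2$.

\subsection{Norm inflation}

\begin{theorem}\label{main}
There are constants $c,\Lambda_0>0$ with the following property. Let $\Lambda\geq\Lambda_0$, $T\geq1$, and $B:=B(0,\Lambda^{-1/5})$. Then there is $u_0\in\mathcal S$ with
\begin{equation*}
\Vert\nabla u_0\Vert_{L^1}\leq1,\qquad\Vert\omega_0\Vert_{L^{\infty}}\leq\Lambda,\qquad\supp\omega_0\subset B,
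\end{equation*}
such that the smooth solution of \eqref{euler} satisfies
\begin{equation}\label{mainlower}
\int_B|\nabla u(t,x)|\,dx\geq c\log\Lambda\qquad\text{for all }\ \Lambda^{-1/5}\leq t\leq T.
\end{equation}
\end{theorem}

By Theorem A (2) the left side of \eqref{mainlower} is always $O(\log\Lambda)$ for such data, so the order is optimal. Since $T$ is arbitrary, the theorem also rules out estimates that are local in space and integrated in time. We can now say exactly which additional integrability gives a bound.

\begin{corollary}\label{orlicz}
Let $\Phi:[0,\infty)\to[0,\infty)$ be convex with $\Phi(0)=0$. Then
\begin{equation*}
\sup\Big\{\int_{B(0,1)}|\nabla u(1,x)|\,dx:\ u_0\in\mathcal S,\ \Vert\nabla u_0\Vert_{L^1}+\int\Phi(|\omega_0|)\,dx\leq1\Big\}
\end{equation*}
is finite if and only if $\ \liminf_{\lambda\to\infty}\Phi(\lambda)/(\lambda\log\lambda)>0$.
\end{corollary}

\begin{remark}\label{turnover}
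Inflation cannot take place within a bounded number of turnover times. Indeed, for $u_0\in\mathcal S$ one has
\begin{equation*}
(\partial_t+u\cdot\nabla)\nabla u=-(\nabla u)^2-\nabla^2\pi,\qquad\Delta\pi=2\det\nabla u,
\end{equation*}
and $\Vert\nabla^2\pi\Vert_{L^1}\lesssim\Vert\nabla u\Vert_{L^2}^2$ by the Hardy space estimate for Jacobians in \cite{CLMS}. Hence
\begin{equation*}
\Vert\nabla u(t)\Vert_{L^1}\leq\Vert\nabla u_0\Vert_{L^1}+Ct\Vert\omega_0\Vert_{L^2}^2\lesssim\big(1+t\Vert\omega_0\Vert_{L^{\infty}}\big)\Vert\nabla u_0\Vert_{L^1}.
\end{equation*}
This is the main difference from the case $p=\infty$. A counterexample has to be followed for many turnover times.
\end{remark}

\begin{remark}\label{idea}
We describe the construction. If $\omega$ consists of nearly parallel filaments, then $\nabla u$ is close to a constant matrix times $\omega$, and the two have comparable $L^1$ norms. If $\omega$ consists of concentrated round vortices, then the norm of $\nabla u$ is larger by a logarithm. A shear can turn the first state into the second by moving high frequencies to low ones, as in the mechanism of Orr \cite{Or}. We place a long, thin layer of weak microscopic filaments in front of a Lamb dipole. The drift caused by the passing dipole \cite{Da} supplies the shear. One dipole treats the whole layer, so the layer may carry as much vorticity as the dipole itself. A weighted analytic estimate keeps the filaments frozen until the dipole arrives, and the energy of the microscopic motion keeps the norm large afterwards.

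The use of a large Lagrangian deformation to inflate a norm is due to Bourgain and Li \cite{BL1}. The Lamb dipole was used for growth of the vorticity gradient by Choi and Jeong \cite{CJ}.
\end{remark}

\subsection{Loss of regularity}

\begin{theorem}\label{generic}
There is a dense $G_{\delta}$ set $\mathcal G\subset\mathcal V$ such that for every $u_0\in\mathcal G$ the problem \eqref{euler} has exactly one admissible solution $u$. It belongs to $C([0,\infty);L^2)$ and has the following properties.
\begin{enumerate}
\item $|Du(t)|(\R^2)=\infty$ for every $t>0$.
\item $u\notin L^{\infty}(0,\delta;BV(B))$ for every ball $B$ and every $\delta>0$.
\end{enumerate}
\end{theorem}

\begin{remark}
The first assertion concerns the whole plane, and the second concerns a sequence of short time intervals. We do not claim that $u(t)\notin BV(B)$ for a fixed ball and a fixed time. The uniqueness is obtained by the category argument which is known for generic data in $L^2$; see \cite[Chapter 4]{Li} and \cite{Ga}.
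\end{remark}

\section{\textbf{Key lemmas}}\label{key}

We use the relative energy inequality in the following form; see \cite[Section 4.4]{Li} and \cite{DS,BDS}.

\begin{lemmaB}
Let $u$ be an admissible solution. Let $v\in C^1([0,T];L^2)$ be divergence-free, with $\nabla v\in L^{\infty}(0,T;L^2\cap L^{\infty})$, and suppose that $\partial_tv+v\cdot\nabla v+\nabla q=f\in L^1(0,T;L^2)$ for some $q$. Then for $0\leq t\leq T$
\begin{equation*}
\Vert u(t)-v(t)\Vert_{L^2}\leq\Big(\Vert u(0)-v(0)\Vert_{L^2}+\int_0^t\Vert f\Vert_{L^2}\,ds\Big)\exp\Big(\int_0^t\Vert\nabla v\Vert_{L^{\infty}}\,ds\Big).
\end{equation*}
\end{lemmaB}

\subsection{The flow past a Lamb dipole}

Let $j$ be the first positive zero of the Bessel function $J_1$. The Lamb dipole \cite[\S165]{La} is the vorticity
\begin{equation*}
\omega_L(x):=-\frac{2j}{J_0(j)}J_1(j|x|)\frac{x_2}{|x|}\quad\text{for }|x|\leq1,\qquad\omega_L(x):=0\quad\text{for }|x|>1.
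\end{equation*}
It is Lipschitz and has mean zero. Its velocity $u_L$ is Lipschitz, and in complex notation $u_L(z)=\bar z^{-2}$ for $|z|>1$. In particular $u_L\in\mathcal V$. The fields
\begin{equation*}
u^L(t,x):=u_L(x-te_1),\qquad\omega^L(t,x):=\omega_L(x-te_1)
\end{equation*}
form an exact solution of the Euler equations.

We label the particles that pass close to the dipole by their final positions.

\begin{lemma}\label{dipole}
There are $h_0\in(0,1/2)$ and a smooth map $X:\R\times U\to\R^2$, where $U:=\R\times(0,h_0)$, such that $X(t,\cdot)$ is injective, $A:=D_bX$ has determinant $1$, and
\begin{equation*}
\partial_tX=u^L(t,X),\qquad|X(t,b)-te_1|>1,\qquad|X(t,b)-b_1e_1|\lesssim\log(1/b_2).
\end{equation*}
Moreover, for each $b\in U$ there are a number $\sigma\approx1/b_2$ and times $t_-<t_+$ with $|t_{\pm}-b_1|\lesssim\log(1/b_2)$ such that the following hold.
\begin{enumerate}
\item If $t\leq t_-$, then $A(t,b)=Q(t,b)\Sigma_{\sigma}$ with $|Q(t,b)|\lesssim1$.
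\item If $t_-\leq t\leq t_+$, then $|A(t,b)|\lesssim b_2^{-2}$.
\item If $t\geq t_+$, then $|A(t,b)|\lesssim1$. Also $\int_{t_+}^{\infty}|\nabla u^L(t,X(t,b))|\,dt\lesssim1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We identify $\R^2$ with $\mathbb C$. The map $F(z)=z+1/z$ is conformal from $\{|z|>1,\ \operatorname{Im}z>0\}$ onto the upper half-plane, and $u_L=1-\overline{F'}$ there. Let $G$ be its inverse. Write $\zeta=\xi+i\eta$ with $0<\eta<1/2$, and put
\begin{equation*}
g(\zeta):=|G'(\zeta)|^2=\frac{|G(\zeta)|^2}{|\zeta-2|\,|\zeta+2|}.
\end{equation*}
Here we used $G'=G/\sqrt{\zeta^2-4}$. We also have $G(\zeta)=\zeta-1/G(\zeta)=\zeta+O(1)$.

The function $G'$ extends holomorphically to $|\zeta|>2$, has no zeros there, and equals $1+O(\zeta^{-2})$ at infinity. Thus
\begin{equation}\label{far}
g\approx1,\qquad|g-1|\lesssim|\xi|^{-2},\qquad|\partial_{\eta}g|\lesssim|\xi|^{-3}\qquad\text{for }|\xi|\geq3.
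\end{equation}
For $|\xi|\leq3$ one has $g\approx|\zeta^2-4|^{-1}$, and logarithmic differentiation gives
\begin{equation}\label{near}
\partial_{\eta}g=-g\Big(\frac{\eta}{|\zeta-2|^2}+\frac{\eta}{|\zeta+2|^2}\Big)+O\big(|\zeta^2-4|^{-3/2}\big).
\end{equation}
Define the smooth functions
\begin{equation*}
S(\xi,\eta):=-\xi-\int_{-\infty}^{\xi}\big(g(s+i\eta)-1\big)\,ds,\qquad\tau(\xi,\eta):=\int_{-\infty}^{\xi}\partial_{\eta}g(s+i\eta)\,ds.
\end{equation*}
Then $\partial_{\xi}S=-g$, $\partial_{\eta}S=-\tau$, and $|S+\xi|\lesssim\log(1/\eta)$. The integral over $|\xi|\leq3$ of the first term in \eqref{near} is comparable to $-1/\eta$, and that of the second is $O(\eta^{-1/2})$. Hence, if $h_0$ is small and $\eta<h_0$,
\begin{equation*}
|\tau|\lesssim1/\eta,\qquad\sigma:=-\tau(+\infty,\eta)\approx1/\eta.
\end{equation*}

For $b\in U$ let $\xi=\xi(t,b)$ be determined by $S(\xi,b_2)=t-b_1$, and set
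\begin{equation*}
X(t,b):=t+G(\xi+ib_2).
\end{equation*}
This map is smooth, injective in $b$, and satisfies $|X-t|>1$ and $X=b_1+(S+\xi)+O(1)$. Since $\partial_t\xi=-1/g$, we get $\partial_tX=1-G'/g=1-\overline{F'(G)}=u^L(t,X)$. Since $\partial_{b_1}\xi=1/g$ and $\partial_{b_2}\xi=-\tau/g$, we get
\begin{equation*}
A=[G']\begin{pmatrix}1/g&0\\0&1\end{pmatrix}\Sigma_{-\tau},
\end{equation*}
where $[G']$ is the matrix of multiplication by $G'$. In particular $\det A=1$.

Put $t_{\mp}:=b_1+S(\pm3,b_2)$. If $t\leq t_-$, then $\xi\geq3$ and $-\tau=\sigma+O(1)$ by \eqref{far}, which gives (1). If $t_-\leq t\leq t_+$, then $|G'|\lesssim b_2^{-1/2}$, $1/g\lesssim1$, and $|\tau|\lesssim b_2^{-1}$, which gives (2). If $t\geq t_+$, then $\xi\leq-3$ and $\tau=O(1)$. In that range $|\nabla u^L(t,X)|\lesssim|\xi|^{-3}$ and $dt=-g\,d\xi$, which gives (3).
\end{proof}

\subsection{Two-scale solutions}

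With $A=A(t,b)$ as in Lemma \ref{dipole}, let $D_A:=A^{-T}\nabla_y$ and $\Delta_A:=D_A\cdot D_A$. Suppose that $\Theta_0\in C_c^{\infty}(U\times\T^2)$ has mean zero in $y$. We consider the \emph{cell problem}
\begin{equation}\label{cell}
\partial_t\Theta+\{\Psi,\Theta\}_y=0,\qquad\Delta_{A(t,b)}\Psi=\Theta,\qquad\int_{\T^2}\Psi\,dy=0,\qquad\Theta|_{t=0}=\Theta_0,
\end{equation}
in which $b$ is a parameter. This is the Euler equation on a torus with a flat metric that depends on time. Every $L^p(\T^2)$ norm of $\Theta$ is conserved, and the elliptic estimates for $\Delta_A$ are locally uniform in $(t,b)$. The usual proof of global regularity \cite{MB} therefore gives a unique smooth solution for all $t\geq0$. It is smooth in $b$ as well, because its $b$-derivatives solve linearized equations. Put
\begin{equation*}
M(t,b):=\int_{\T^2}|D_A^2\Psi(t,b,y)|\,dy,\qquad D_A^2:=D_A\otimes D_A.
\end{equation*}

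Expansions in Lagrangian variables of the following kind go back to McLaughlin, Papanicolaou, and Pironneau \cite{MPP}. We prove the version that we need.

\begin{lemma}\label{twoscale}
Let $T>0$. Let $B$ be a ball containing the closed unit disc and all points $X(t,b)$ with $0\leq t\leq T$ and $(b,y)\in\supp\Theta_0$. Then there is $u_0\in\mathcal S$ such that $\supp\omega_0\subset B$,
\begin{equation*}
\Vert\omega_0\Vert_{L^{\infty}}\leq\Vert\Theta_0\Vert_{L^{\infty}}+C,\qquad\Vert\nabla u_0\Vert_{L^1}\leq\int_UM(0,b)\,db+C,
\end{equation*}
and the corresponding solution satisfies
\begin{equation*}
\int_B|\nabla u(t,x)|\,dx\geq\int_UM(t,b)\,db-C\qquad\text{for }0\leq t\leq T.
\end{equation*}
The constant $C$ is absolute.
\end{lemma}

\begin{proof}
In this proof implicit constants may depend on $\Theta_0$, $T$, and $B$, but not on the small parameter $\eps$. For a smooth function $H(t,b,y)$ with compact support in $b$, define
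\begin{equation*}
H^{\eps}(t,X(t,b)):=H(t,b,b/\eps),
\end{equation*}
and let $H^{\eps}$ vanish elsewhere. Then
\begin{equation}\label{rules}
(\partial_t+u^L\cdot\nabla)H^{\eps}=(\partial_tH)^{\eps},\qquad\nabla H^{\eps}=\big(A^{-T}(\eps^{-1}\nabla_y+\nabla_b)H\big)^{\eps}.
\end{equation}
Put $\chi:=\eps^2\Psi^{\eps}$, $v:=u^L+\nabla^{\perp}\chi$, and $\Omega:=\curl v=\omega^L+\Delta\chi$. By \eqref{rules},
\begin{equation}\label{hessian}
\nabla^2\chi=(D_A^2\Psi)^{\eps}+O(\eps),\qquad\Delta\chi=(\Theta+\eps\Theta_1+\eps^2\Theta_2)^{\eps}.
\end{equation}
Here $\Theta_1$ and $\Theta_2$ are smooth and independent of $\eps$. They are obtained from $\Psi$ by differential operators whose coefficients do not depend on $y$, so they have mean zero in $y$. In particular $\Vert\nabla v\Vert_{L^{\infty}}\lesssim1$ and $\Vert\nabla\Omega\Vert_{L^{\infty}}\lesssim\eps^{-1}$.

The supports of $\chi$ and $\omega^L$ are disjoint. Hence
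\begin{equation*}
\mathcal R:=\partial_t\Omega+v\cdot\nabla\Omega=(\partial_t+u^L\cdot\nabla)\Delta\chi+\{\chi,\Delta\chi\}.
\end{equation*}
Since $\det A=1$, the bracket may be computed in the variable $b$. The terms of order $\eps^0$ cancel by \eqref{cell}, and we find $\mathcal R=\eps R^{\eps}+O(\eps^2)$, where
\begin{equation*}
R:=\partial_t\Theta_1+\{\Psi,\Theta_1\}_y+\nabla_y^{\perp}\Psi\cdot\nabla_b\Theta+\nabla_b^{\perp}\Psi\cdot\nabla_y\Theta.
\end{equation*}
The first two terms have mean zero in $y$. Integrating by parts in the last one gives
\begin{equation*}
\int_{\T^2}R\,dy=\dv_b\int_{\T^2}\Theta\,\nabla_y^{\perp}\Psi\,dy=0,
\end{equation*}
because $\int_{\T^2}\Delta_A\Psi\,\partial_{y_j}\Psi\,dy=0$. Thus $R=\dv_yV$ with $V:=\nabla_y\Delta_y^{-1}R$, and Piola's identity yields
\begin{equation*}
R^{\eps}=\eps\dv\big((AV)^{\eps}\big)-\eps(\dv_bV)^{\eps}.
\end{equation*}
It follows that $\mathcal R=\eps^2(\dv P_1+P_2)$, where $P_1$ and $P_2$ are uniformly bounded and supported in $B$. Since $\Omega$ has mean zero, so do $\mathcal R$ and $P_2$. Therefore
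\begin{equation*}
\Vert\mathcal R\Vert_{L^2}\lesssim\eps,\qquad\Vert\nabla^{\perp}\Delta^{-1}\mathcal R\Vert_{L^2}\lesssim\eps^2.
\end{equation*}

Let $\widetilde u$ be the exact solution with $\widetilde u(0)=v(0)$, and let $\widetilde\omega$ be its vorticity. The field $v$ solves the Euler equations with the force $\nabla^{\perp}\Delta^{-1}\mathcal R$, so Lemma B gives $\Vert\widetilde u-v\Vert_{L^2}\lesssim\eps^2$ on $[0,T]$. From
\begin{equation*}
(\partial_t+\widetilde u\cdot\nabla)(\widetilde\omega-\Omega)=-(\widetilde u-v)\cdot\nabla\Omega-\mathcal R
\end{equation*}
we then obtain
\begin{equation}\label{graderror}
\Vert\nabla(\widetilde u-v)\Vert_{L^2}=\Vert\widetilde\omega-\Omega\Vert_{L^2}\lesssim\eps.
\end{equation}
By \eqref{hessian}, the change of variables $x=X(t,b)$, and periodic averaging,
\begin{equation*}
\Vert\nabla^2\chi(t)\Vert_{L^1}=\int_U|D_A^2\Psi(t,b,b/\eps)|\,db+O(\eps)\longrightarrow\int_UM(t,b)\,db
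\end{equation*}
uniformly on $[0,T]$. Together with \eqref{graderror}, this shows that for small $\eps$ the solution $\widetilde u$ satisfies the three inequalities of the lemma with $C=\Vert\omega_L\Vert_{L^{\infty}}+\Vert\nabla u_L\Vert_{L^1}+1$. We fix such an $\eps$.

The vorticity $\widetilde\omega(0)$ is only Lipschitz, so we mollify it. This does not increase the two norms of the datum, and it keeps the support in $B$. By Lemma B the corresponding smooth solutions converge to $\widetilde u$ in $C([0,T];L^2)$. Lower semicontinuity of the total variation and compactness of $[0,T]$ show that the last inequality survives, with $C+1$ in place of $C$.
\end{proof}

\subsection{A Fourier weight}

The next inequality controls the transfer of vorticity to and from low frequencies. Much finer weights serve a related purpose in the work of Bedrossian and Masmoudi \cite{BM}.

\begin{lemma}\label{weight}
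Let $K\geq1$, $c_0>0$, and $W(p):=1+(K/p)^{3/2}$. If $p,q,r\geq c_0$ and $|p-q|\leq r$, then
\begin{equation*}
W(r)\,|p^{-2}-q^{-2}|\lesssim_{c_0}K^{-3/2}\,W(p)W(q).
\end{equation*}
\end{lemma}

\begin{proof}
We may assume $p\leq q$. Then
\begin{equation}\label{easy}
0\leq p^{-2}-q^{-2}\lesssim_{c_0}p^{-3/2}\leq K^{-3/2}W(p).
\end{equation}
If $r\geq q/2$, then $W(r)\lesssim W(q)$ and the claim follows. If $r<q/2$, then $p\geq q/2$ and $p^{-2}-q^{-2}\leq8rq^{-3}$. Hence
\begin{equation*}
(K/r)^{3/2}(p^{-2}-q^{-2})\lesssim_{c_0}K^{-3/2}(K/q)^3\leq K^{-3/2}W(p)W(q),
\end{equation*}
and we add \eqref{easy}.
\end{proof}

\section{\textbf{Proof of norm inflation}}\label{inflationproof}

\subsection*{Construction of the data}
Let $N$ be a large integer, and put
\begin{equation*}
h:=N^{-14},\qquad a:=h^8,\qquad\ell:=h^{-9}.
\end{equation*}
These will be the thickness, the strength, and the length of the layer. Note that $a\ell h=1$. With the Fej\'er kernel $F_N(s)=\sum_{|n|<N}(1-|n|/N)e^{2\pi ins}$ define
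\begin{equation*}
\theta(y):=\big(F_N(y_1)-1\big)F_N(y_2).
\end{equation*}
Then $\Vert\theta\Vert_{L^1}\leq2$, $\Vert\theta\Vert_{L^{\infty}}\leq N^2$, and $0\leq\widehat\theta\leq1$. Moreover $\widehat\theta(k)=0$ unless $k_1\neq0$ and $|k_1|,|k_2|<N$, while $\widehat\theta(k)\geq1/4$ if $k_1\neq0$ and $|k_1|,|k_2|\leq N/2$. Consequently
\begin{equation}\label{logenergy}
\sum_{k\neq0}\frac{|\widehat\theta(k)|^2}{|k|^2}\gtrsim\log N.
\end{equation}
Choose $\kappa\in C_c^{\infty}\big((\ell,2\ell)\times(h,2h)\big)$ with $0\leq\kappa\leq1$ and $\int\kappa\geq\ell h/2$. Let $\Theta$ be the solution of \eqref{cell} with
\begin{equation*}
\Theta_0(b,y):=a\kappa(b)\theta(y).
\end{equation*}

We now fix $b\in\supp\kappa$, drop it from the notation, and write $\alpha:=a\kappa(b)\leq a$. We may assume $\alpha>0$. By Lemma \ref{dipole}, for large $N$,
\begin{equation*}
\sigma\approx1/h,\qquad0<t_-<t_+<3\ell,\qquad t_+-t_-\lesssim1/h.
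\end{equation*}
Our goal is to prove, uniformly in $b$, that
\begin{equation}\label{goal}
M(0,b)\lesssim\alpha,\qquad M(t,b)\gtrsim\alpha\log N\quad\text{for all }t\geq3\ell.
\end{equation}

\subsection{The initial state}
The Fourier coefficients of $D_A^2\Psi$ are $m(A^{-T}k)\widehat\Theta(k)$, where $m(\xi):=\xi\otimes\xi/|\xi|^2$. If $\widehat\theta(k)\neq0$, then
\begin{equation}\label{direction}
\Sigma_{\sigma}^{-T}k=(k_1,k_2-\sigma k_1)=-\sigma k_1\big(e_2+O(Nh)\big).
\end{equation}
The function $m$ is even and homogeneous of degree zero. At $t=0$, Lemma \ref{dipole} (1) therefore gives $m(A^{-T}k)=m(Q^{-T}e_2)+O(Nh)$ for these $k$. The main term does not depend on $k$, and there are $O(N^2)$ such frequencies. Thus
\begin{equation*}
M(0,b)\leq\alpha\Vert\theta\Vert_{L^1}+C\alpha N^3h\lesssim\alpha,
\end{equation*}
which is the first half of \eqref{goal}.

\subsection{The evolution up to time $t_+$}
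We claim that the profile hardly changes before the dipole has passed:
\begin{equation}\label{frozen}
\sum_{k}\big|\widehat\Theta(t_+,k)-\alpha\widehat\theta(k)\big|\lesssim\alpha/N.
\end{equation}

Let $p_k(t):=|A(t)^{-T}k|$. All frequencies below lie in $\Z^2\setminus\{0\}$. After symmetrization, \eqref{cell} reads
\begin{equation}\label{fourier}
\partial_t\widehat\Theta(n)=-\frac12\sum_{k+l=n}(k\wedge l)\big(p_k^{-2}-p_l^{-2}\big)\widehat\Theta(k)\widehat\Theta(l).
\end{equation}
Let $W$ be the function in Lemma \ref{weight} with $K=1/h$, and define the time-independent weights
\begin{equation*}
w_k:=W\big(|\Sigma_{\sigma}^{-T}k|\big).
\end{equation*}
For every $k\neq0$ one has $|\Sigma_{\sigma}^{-T}k|=|(k_1,k_2-\sigma k_1)|\geq1$, so $1\leq w_k\leq2h^{-3/2}$. By \eqref{direction}, $w_k\lesssim1$ whenever $\widehat\theta(k)\neq0$.

Suppose $k+l=n$, so that $|p_k-p_l|\leq p_n$. For $t\leq t_-$, Lemma \ref{dipole} (1) shows that $p_k(t)\approx|\Sigma_{\sigma}^{-T}k|$ for all $k$, and Lemma \ref{weight} applies. For $t_-\leq t\leq t_+$, Lemma \ref{dipole} (2) shows that $p_k^{-2}\lesssim h^{-4}$. We conclude that
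\begin{equation}\label{kernel}
w_n\big|p_k^{-2}-p_l^{-2}\big|\leq\lambda(t)\,w_kw_l,\qquad\lambda(t):=\begin{cases}Ch^{3/2},&0\leq t\leq t_-,\\ Ch^{-6},&t_-<t\leq t_+.\end{cases}
\end{equation}
By the choice of the parameters,
\begin{equation}\label{small}
a\int_0^{t_+}\lambda\,dt\lesssim a\big(h^{3/2}\ell+h^{-7}\big)\lesssim h^{1/2}=N^{-7}.
\end{equation}

We use analytic norms with a decreasing radius, as in \cite{LO}. For a function $\rho(t)\geq0$ with $\rho(0)=1/N$, let
\begin{equation*}
\mathcal N_j(t):=\sum_ke^{\rho(t)|k|}\,|k|^j\,w_k\,|\widehat\Theta(t,k)|,\qquad j=1,2.
\end{equation*}
Then $\mathcal N_1(0)\lesssim\alpha N^3$. We choose
\begin{equation*}
\rho(t):=\frac1N-2\mathcal N_1(0)\int_0^t\lambda\,ds.
\end{equation*}
By \eqref{small}, $\rho\geq1/(2N)$ on $[0,t_+]$ when $N$ is large. From \eqref{fourier}, \eqref{kernel}, and the inequalities $|k\wedge l|\leq|k||l|$ and $|n|\leq|k|+|l|$, we get
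\begin{equation*}
\mathcal N_1'\leq(\rho'+\lambda\mathcal N_1)\,\mathcal N_2=\lambda\big(\mathcal N_1-2\mathcal N_1(0)\big)\,\mathcal N_2
\end{equation*}
almost everywhere. It follows that $\mathcal N_1(t)\leq\mathcal N_1(0)$ on $[0,t_+]$. To justify the computation, apply it to the Galerkin truncations of \eqref{fourier}, for which all sums are finite. The resulting uniform analytic bound lets us pass to a limit, and the limit is $\Theta$ by uniqueness.

Using \eqref{fourier} and \eqref{kernel} once more, we bound the left side of \eqref{frozen} by
\begin{equation*}
\mathcal N_1(0)^2\int_0^{t_+}\lambda\,dt\lesssim\alpha N^6\cdot a\int_0^{t_+}\lambda\,dt\lesssim\alpha/N.
\end{equation*}
This proves \eqref{frozen}.

\subsection{The evolution after time $t_+$}
From now on we only follow the energy of the cell,
\begin{equation*}
E(t):=\int_{\T^2}|D_A\Psi|^2\,dy=-\int_{\T^2}\Psi\Theta\,dy=\frac1{4\pi^2}\sum_k\frac{|\widehat\Theta(t,k)|^2}{p_k(t)^2}.
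\end{equation*}
By Lemma \ref{dipole} (3), $p_k(t_+)\approx|k|$. Hence \eqref{logenergy} and \eqref{frozen} give
\begin{equation*}
E(t_+)\gtrsim\alpha^2\log N.
\end{equation*}
The nonlinear term does not change $E$, because $\int_{\T^2}\Psi\{\Psi,\Theta\}_y\,dy=0$. Since $\partial_tA=\nabla u^L(t,X)A$, we have $|p_k'|\leq|\nabla u^L(t,X)|\,p_k$, and so
\begin{equation*}
|E'(t)|\leq2|\nabla u^L(t,X(t,b))|\,E(t).
\end{equation*}
Lemma \ref{dipole} (3) and Gronwall's inequality show that $E(t)\gtrsim\alpha^2\log N$ for all $t\geq t_+$.

On the other hand, $\Vert\Theta(t)\Vert_{L^1(\T^2)}=\alpha\Vert\theta\Vert_{L^1}\leq2\alpha$. The embedding $W^{2,1}(\T^2)\hookrightarrow L^{\infty}(\T^2)$, Poincar\'e's inequality, and the bound $|A|\lesssim1$ give
\begin{equation*}
\Vert\Psi(t)\Vert_{L^{\infty}}\lesssim\Vert\nabla_y^2\Psi(t)\Vert_{L^1}\lesssim M(t,b)\qquad\text{for }t\geq t_+.
\end{equation*}
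Therefore
\begin{equation*}
\alpha^2\log N\lesssim E(t)\leq\Vert\Psi(t)\Vert_{L^{\infty}}\Vert\Theta(t)\Vert_{L^1}\lesssim\alpha M(t,b).
\end{equation*}
As $t_+<3\ell$, the proof of \eqref{goal} is complete.

\subsection{Proof of Theorem \ref{main}}
We have $\int a\kappa\,db\approx1$ and $\Vert\Theta_0\Vert_{L^{\infty}}\leq aN^2\leq1$. By Lemma \ref{dipole}, $|X(t,b)|<3\ell$ for all $t$ and all $b\in\supp\kappa$. Let $T'>3\ell$ be arbitrary. Lemma \ref{twoscale} and \eqref{goal} give a solution $u$ with $u_0\in\mathcal S$, $\supp\omega_0\subset B(0,3\ell)$, and
\begin{equation*}
\Vert\omega_0\Vert_{L^{\infty}}+\Vert\nabla u_0\Vert_{L^1}\leq C_1,\qquad\int_{B(0,3\ell)}|\nabla u(t,x)|\,dx\geq c_1\log N\quad\text{for }3\ell\leq t\leq T'.
\end{equation*}
Here $N$ is large, and $C_1,c_1>0$ do not depend on $N$ or $T'$.

Given $\Lambda$, take the largest $N$ with $\ell^4\leq\Lambda$. Then $\ell\approx\Lambda^{1/4}$ and $\log N\approx\log\Lambda$. Apply \eqref{scaling} with $\mu=1/C_1$ and $r=\ell^{-2}$. The new datum has $\mathcal V$-norm at most $1$, and its vorticity is bounded by $\Lambda$ and supported in $B(0,3/\ell)$. The integral of $|\nabla u_{\mu,r}(t)|$ over this ball is at least $(c_1/C_1)\log N$ for
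\begin{equation*}
3C_1\ell^{-3}\leq t\leq C_1\ell^{-4}T'.
\end{equation*}
For large $\Lambda$ both $3/\ell$ and $3C_1\ell^{-3}$ are less than $\Lambda^{-1/5}$. It remains to take $T'$ large. \qed

\subsection{Proof of Corollary \ref{orlicz}}
If the lower limit is positive, then $\lambda\log(e+\lambda)\lesssim_{\Phi}\lambda+\Phi(\lambda)$ for $\lambda\geq0$. Since $|\omega_0|\leq2|\nabla u_0|$, Theorem A (2) applies.

Otherwise let $\Lambda\to\infty$ along a sequence on which $\beta:=\Phi(\Lambda)/\Lambda=o(\log\Lambda)$. Take $u$ from Theorem \ref{main} with $T=1$, and put $\mu:=(1+2\beta)^{-1}$. By convexity $\Phi(\mu|\omega_0|)\leq\mu\beta|\omega_0|$, so the datum of $u_{\mu,1}$ satisfies the constraint in the corollary. For large $\Lambda$ one has $\Lambda^{-1/5}\leq\mu\leq1$. Hence
\begin{equation*}
\int_{B(0,1)}|\nabla u_{\mu,1}(1,x)|\,dx\geq c\mu\log\Lambda\longrightarrow\infty.\qed
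\end{equation*}

\section{\textbf{Proof of loss of regularity}}\label{lossproof}

For $v_0\in\mathcal S$ we write $v(t)$ for the smooth solution with this datum. Its vorticity has compact support and mean zero. Thus, on bounded intervals of time,
\begin{equation}\label{decay}
|v(t,x)|\lesssim_v(1+|x|)^{-2},\qquad|\nabla v(t,x)|\lesssim_v(1+|x|)^{-3}.
\end{equation}
For $n\geq2$ and a ball $B$, define
\begin{align*}
\mathcal S_n&:=\{v_0\in\mathcal S:|Dv(t)|(\R^2)>n\ \text{ for all }t\in[1/n,n]\},\\
\mathcal S_{n,B}&:=\{v_0\in\mathcal S:|Dv(t)|(B)>n\ \text{ for some }t\in(0,1/n)\}.
\end{align*}

\subsection{Density of $\mathcal S_n$ and $\mathcal S_{n,B}$}
First, $\mathcal S$ is dense in $\mathcal V$. Indeed, let $v=\nabla^{\perp}\psi\in\mathcal V$, and let $c_R$ be the mean of $\psi$ on the annulus $\{R<|x|<2R\}$. Let $\varphi\in C_c^{\infty}(B(0,2))$ equal $1$ on $B(0,1)$. By the inequalities of Poincar\'e and Cauchy--Schwarz,
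\begin{equation*}
\big\Vert v-\nabla^{\perp}\big(\varphi(\cdot/R)(\psi-c_R)\big)\big\Vert_{\mathcal V}\lesssim\Vert\nabla v\Vert_{L^1(|x|>R)}+\Vert v\Vert_{L^2(|x|>R)}\longrightarrow0,
\end{equation*}
and we then mollify.

Now fix $z_0\in\mathcal S$ and $\eps>0$. By Theorem \ref{main} and \eqref{scaling} with $\mu=\eps$ and $r=1$, there is $v_0\in\mathcal S_n$ with $\Vert v_0\Vert_{\mathcal V}\leq\eps$. We add a copy of $v_0$ to $z_0$ in two different ways.

\subsubsection*{A distant copy}
Let $|x_j|\to\infty$ and $z^j(t,x):=z(t,x-x_j)$. Let $u^j$ be the solution with datum $v_0+z^j(0)$. The sum $v+z^j$ solves the Euler equations with the force $v\cdot\nabla z^j+z^j\cdot\nabla v$, which tends to zero in $L^{\infty}(0,n;L^2)$ by \eqref{decay}. Lemma B gives $u^j-v-z^j\to0$ in $C([0,n];L^2)$. Consequently $u^j(t_j)\rightharpoonup v(t)$ in $L^2$ whenever $t_j\to t$ in $[1/n,n]$. By lower semicontinuity and compactness, $u^j(0)\in\mathcal S_n$ for large $j$. The set $\mathcal S_n$ is invariant under translations, so it contains $z_0+v_0(\cdot+x_j)$. This field is within $\eps$ of $z_0$.

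\subsubsection*{A concentrated copy}
Choose $R$ with $|Dv(1)|(B(0,R))>n$. Let $x_0$ be the center of $B$, and put $v^r(t,x):=v_{1,r}(t,x-x_0)$ for small $r>0$. Let $u^r$ be the solution with datum $z_0+v^r(0)$, which is within $\eps$ of $z_0$. For $0\leq t\leq r^2$, with constants depending on $v$ and $z$,
\begin{equation*}
\Vert\nabla(z+v^r)\Vert_{L^{\infty}}\lesssim r^{-2},\qquad\Vert z\cdot\nabla v^r+v^r\cdot\nabla z\Vert_{L^2}\lesssim r^{-1}.
\end{equation*}
By Lemma B, $\Vert(u^r-z-v^r)(r^2)\Vert_{L^2}\lesssim r$. The dilation $f\mapsto rf(x_0+r\,\cdot)$ preserves the $L^2$ norm and the total variation. It sends $v^r(r^2)$ to $v(1)$, and it sends $z(r^2)$ to a field which tends weakly to zero as $r\to0$. Hence
\begin{equation*}
\liminf_{r\to0}|Du^r(r^2)|\big(B(x_0,rR)\big)\geq|Dv(1)|(B(0,R))>n,
\end{equation*}
and $u^r(0)\in\mathcal S_{n,B}$ for small $r$.

This shows that $\mathcal S_n$ and $\mathcal S_{n,B}$ are dense in $\mathcal V$.

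\subsection{Proof of Theorem \ref{generic}}
Let $v_0$ belong to $\mathcal S_n$ or to $\mathcal S_{n,B}$. The total variation is lower semicontinuous, and $\{v(t):0\leq t\leq n\}$ is compact in $L^2$. So there is $\gamma\in(0,1/n)$ such that the defining property of that set is shared by every $u:[0,n]\to L^2$ with
\begin{equation}\label{close}
\sup_{0\leq t\leq n}\Vert u(t)-v(t)\Vert_{L^2}\leq\gamma.
\end{equation}
By Lemma B and the embedding $\mathcal V\hookrightarrow L^2$, there is an open ball about $v_0$ in $\mathcal V$ such that every admissible solution with datum in this ball satisfies \eqref{close}. Let $\mathcal O_n$ and $\mathcal O_{n,B}$ be the unions of these balls over $v_0\in\mathcal S_n$ and $v_0\in\mathcal S_{n,B}$, respectively. They are open and dense. Let $\mathcal G$ be their intersection over all $n\geq2$ and all balls $B$ with rational center and radius. By Baire's theorem $\mathcal G$ is a dense $G_{\delta}$ set.

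Let $u_0\in\mathcal G$, and choose $u_0^j\in\mathcal S$ converging to $u_0$ in $\mathcal V$. For each $n$, the datum $u_0$ and all but finitely many $u_0^j$ lie in one of the balls that form $\mathcal O_n$. By \eqref{close}, the corresponding solutions $u^j$ are within $2/n$ of each other in $C([0,n];L^2)$. Thus $u^j$ converges, locally uniformly in time, to some $u\in C([0,\infty);L^2)$. The limit solves \eqref{euler} and conserves energy, so it is admissible. Likewise, any two admissible solutions with datum $u_0$ are within $2/n$ of each other on $[0,n]$ for every $n$. Hence they coincide.

Since $u_0\in\mathcal O_n$, we have $|Du(t)|(\R^2)>n$ for $1/n\leq t\leq n$. As $n$ is arbitrary, (1) follows. Since $u_0\in\mathcal O_{n,B}$, the set of $t\in(0,1/n)$ with $|Du(t)|(B)>n$ is not empty. It is open, because $u$ is continuous in $L^2$, and so it has positive measure. This proves (2) for rational balls, and therefore for all balls. \qed

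\begin{thebibliography}{99}

\bibitem{Am} L. Ambrosio, \emph{Transport equation and Cauchy problem for $BV$ vector fields}, Invent. Math. \textbf{158} (2004), 227--260.

\bibitem{BGZ} Y. Ban, M. Guo, and Q. Zhang, \emph{Compactly supported strong ill-posedness of the two-dimensional Euler flow in $W^{3,1}(\R^2)$}, arXiv:2610.04872.

\bibitem{BM} J. Bedrossian and N. Masmoudi, \emph{Inviscid damping and the asymptotic stability of planar shear flows in the 2D Euler equations}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{122} (2015), 195--300.

\bibitem{BBC} A. Bohun, F. Bouchut, and G. Crippa, \emph{Lagrangian solutions to the 2D Euler system with $L^1$ vorticity and infinite energy}, Nonlinear Anal. \textbf{132} (2016), 160--172.

\bibitem{BL1} J. Bourgain and D. Li, \emph{Strong ill-posedness of the incompressible Euler equation in borderline Sobolev spaces}, Invent. Math. \textbf{201} (2015), 97--157.

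\bibitem{BL2} J. Bourgain and D. Li, \emph{Strong illposedness of the incompressible Euler equation in integer $C^m$ spaces}, Geom. Funct. Anal. \textbf{25} (2015), 1--86.

\bibitem{BDS} Y. Brenier, C. De Lellis, and L. Sz\'ekelyhidi Jr., \emph{Weak-strong uniqueness for measure-valued solutions}, Comm. Math. Phys. \textbf{305} (2011), 351--361.

\bibitem{BuM} M. Buck and S. Modena, \emph{Non-uniqueness and energy dissipation for 2D Euler equations with vorticity in Hardy spaces}, arXiv:2306.05948.

\bibitem{CJ} K. Choi and I.-J. Jeong, \emph{Infinite growth in vorticity gradient of compactly supported planar vorticity near Lamb dipole}, arXiv:2108.01811.

\bibitem{CLMS} R. Coifman, P.-L. Lions, Y. Meyer, and S. Semmes, \emph{Compensated compactness and Hardy spaces}, J. Math. Pures Appl. \textbf{72} (1993), 247--286.

\bibitem{CMO} D. C\'ordoba, L. Mart\'inez-Zoroa, and W. O\.za\'nski, \emph{Instantaneous gap loss of Sobolev regularity for the 2D incompressible Euler equations}, arXiv:2210.17458.

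\bibitem{CH} E. Cozzi and N. Harrison, \emph{Local existence for the 2D Euler equations in a critical Sobolev space}, arXiv:2409.19418.

\bibitem{DJ} R. Danchin and I.-J. Jeong, \emph{Global well-posedness for the incompressible Euler equations in an endpoint Sobolev space}, arXiv:2607.17110.

\bibitem{Da} C. Darwin, \emph{Note on hydrodynamics}, Proc. Cambridge Philos. Soc. \textbf{49} (1953), 342--354.

\bibitem{DS} C. De Lellis and L. Sz\'ekelyhidi Jr., \emph{On admissibility criteria for weak solutions of the Euler equations}, Arch. Ration. Mech. Anal. \textbf{195} (2010), 225--260.

\bibitem{DL} R. J. DiPerna and P.-L. Lions, \emph{Ordinary differential equations, transport theory and Sobolev spaces}, Invent. Math. \textbf{98} (1989), 511--547.

\bibitem{EM} T. M. Elgindi and N. Masmoudi, \emph{$L^{\infty}$ ill-posedness for a class of equations arising in hydrodynamics}, Arch. Ration. Mech. Anal. \textbf{235} (2020), 1979--2025.

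\bibitem{Ga} L. Galeati, \emph{The 2D Euler equations are well-posed for generic initial data in $L^2$}, arXiv:2604.14100.

\bibitem{Je} I.-J. Jeong, \emph{Loss of regularity for the 2D Euler equations}, arXiv:2108.09928.

\bibitem{La} H. Lamb, \emph{Hydrodynamics}, 6th ed., Cambridge University Press, 1932.

\bibitem{LO} C. D. Levermore and M. Oliver, \emph{Analyticity of solutions for a generalized Euler equation}, J. Differential Equations \textbf{133} (1997), 321--339.

\bibitem{Li} P.-L. Lions, \emph{Mathematical Topics in Fluid Mechanics, Vol. 1: Incompressible Models}, Oxford University Press, 1996.

\bibitem{MB} A. J. Majda and A. L. Bertozzi, \emph{Vorticity and Incompressible Flow}, Cambridge University Press, 2002.

\bibitem{MPP} D. W. McLaughlin, G. C. Papanicolaou, and O. R. Pironneau, \emph{Convection of microstructure and related problems}, SIAM J. Appl. Math. \textbf{45} (1985), 780--797.

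\bibitem{Or} W. M'F. Orr, \emph{The stability or instability of the steady motions of a perfect liquid and of a viscous liquid. Part I}, Proc. Roy. Irish Acad. Sect. A \textbf{27} (1907), 9--68.

\bibitem{SK} K. R. Shikh Khalil, \emph{BMO vorticity strong ill-posedness for the 2d incompressible Euler equation}, arXiv:2611.11950.

\bibitem{St} E. M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

\end{thebibliography}

\end{document}
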